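# Breakdown of scaling invariance for the diffusion coefficient in a dissipative oval billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time diffusion coefficient of the convex oval billiard with a random wall phase and restitution coefficient $\gamma$, in the static-wall version of the mapping. The accepted scaling law, obtained by assuming a fixed distribution of collision angles, gives $D(n)\propto(1-\gamma)^{-1}n^{-1}$. Working directly with the mapping, we prove that the decay exponent is $\beta=-1$, but that the amplitude grows as $(1-\gamma)^{-4}$, with an explicit constant. The cause is that almost every orbit ends in an inelastic collapse at a node of the vibration, at a speed of order $(1-\gamma)^{-2}$. We also prove that this regime needs at least $\exp[c(1-\gamma)^{-2}]$ collisions to set in. The saturation seen at shorter times is therefore metastable.

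**Keywords:** Diffusion coefficient, Scaling invariance, Inelastic collapse, Billiard systems

## I. Introduction

A particle that receives random kicks diffuses in velocity, and the diffusion coefficient measures how quickly its mean energy changes. Billiards with moving walls are a standard setting for this process. According to the Loskutov–Ryabov–Akinshin conjecture [1], chaos in the static table leads to unlimited energy growth once the wall moves. Inelastic collisions stop this growth.

For the oval billiard, Leonel *et al.* [2] derived a saturation speed proportional to $(1-\gamma)^{-1/2}$ by averaging over uniformly distributed angles. Hansen *et al.* [3] refined the prefactor using measured angular distributions. Da Fonseca, Oliveira and Leonel [4] then found that the diffusion coefficient is scaling invariant: it is constant up to $n_x\sim(1-\gamma)^{-1}$ collisions and decays as $1/n$ afterwards. Recent reviews [5] describe the same stationary state. These derivations all assume that the position and angle of a collision are independent of the speed.

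In this work we remove that assumption, and the long-time answer changes. The wall velocity vanishes at $2p$ points of the boundary, and a sufficiently fast grazing particle cannot get past them. We compute the threshold speed exactly and prove that almost every orbit is eventually caught. No ergodicity of the static billiard is required.

Inelastic collapse, meaning infinitely many collisions in a finite time, is known for a randomly accelerated particle on a line, where it requires $\gamma<e^{-\pi/\sqrt3}$ [6]. Bouncing grains are also known to gather where a plate vibrates least [7]. The collapse found here occurs at nonzero speed and for arbitrarily weak dissipation.

Section II defines the mapping and states the results. Section III proves the collapse and obtains the long-time diffusion coefficient. Section IV shows that the collapse is delayed for an exponentially long time. Section V gives the conclusions.

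## II. The model and the mapping

The boundary is $R_b=1+\epsilon[1+\eta\cos t]\cos p\theta$. We take an integer $p\ge2$ and $0<\epsilon<\epsilon_c=(1+p^2)^{-1}$. The mean table $R(\theta)=1+\epsilon\cos p\theta$ then has curvature $\kappa>0$. We write $s$ for arc length, $W=(R^2+R_\theta^2)^{1/2}$ and $\delta=1-\gamma$. Velocities are measured in units of $\eta\epsilon$.

We use the reflection law of Ref. [4], Eq. (6), with its phases $Z(n)$ independent and uniform. We keep the velocity of the wall and neglect its displacement. This is the static-wall version of the mapping [8], appropriate for small $\eta$.

At collision $n$, let $s_n$ be the position, $u_n$ the tangential velocity, and $y_n$ and $x_n$ the incoming and outgoing normal speeds. Then

$$
x_n=|\gamma y_n+g(s_n)\,\xi_n|,\qquad g=(1+\gamma)b,\qquad b=\frac RW|\cos p\theta| , \tag{1}
$$

where the $\xi_n$ are sines of independent uniform phases. The absolute value is the usual rule that keeps the particle inside the table [8], and it does not alter the energy. A straight flight follows, so that $V_n^2=u_n^2+x_n^2=u_{n+1}^2+y_{n+1}^2$. We call the $2p$ zeros of $g$ the *nodes*. Note that $g\le2$.

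All particles start with a speed $V_0\in(0,1]$, and their positions and directions have a joint density. The ensemble average is denoted by $\mathbb E$, and $V_{rms}^2$ is the time average of $\mathbb EV_n^2$. The diffusion coefficient of Ref. [4], Eq. (17), is the time average of half the increments of $\mathbb EV_n^2$. Up to a shift of $n$ by one, it is

$$
D(n)=\frac{\mathbb EV_n^2-V_0^2}{2n}. \tag{2}
$$

The scaling law proposed there is

$$
D(n)=(1+\gamma)^2F\big(n(1-\gamma^2)\big),\qquad D(n)\simeq\frac1{4\delta n}\quad(n\gg1/\delta). \tag{3}
$$

Let $\ell_n$ be the arc distance between $s_n$ and $s_{n+1}$. We say that an orbit *collapses* if $\sum_n\ell_n<\infty$. Define

$$
V_c=\frac{2p\sqrt{1+\epsilon^2p^2}}{1+2\epsilon^2p^2}\;\frac{1+\gamma}{(1-\sqrt\gamma)^2}. \tag{4}
$$

Finally, let $\epsilon_*=(1+2p^2)^{-1}$ for even $p$, and $\epsilon_*=\sqrt{p^4+1}-p^2$ for odd $p$.

**Theorem 1.** *Let $\epsilon\ne\epsilon_*$. For all but finitely many $\gamma\in(0,1)$, almost every orbit collapses at a node, and its speed converges to a limit $V_\infty\ge V_c$. Moreover,*

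$$
\lim_{n\to\infty}nD(n)=\frac{\mathbb EV_\infty^2-V_0^2}{2},\qquad V_c^2\le\mathbb EV_\infty^2\le(1+C\delta^{1/3})V_c^2 ,
$$

*where $C$ depends only on $p$ and $\epsilon$.*

In the original units, as $\gamma\to1$, this reads

$$
\boxed{\;\lim_{n\to\infty}nD(n)=\frac{128\,p^2(1+\epsilon^2p^2)}{(1+2\epsilon^2p^2)^2}\,\frac{(\eta\epsilon)^2}{(1-\gamma)^4}\,\big[1+O(\delta^{1/3})\big].\;} \tag{5}
$$

The table used in Ref. [4], with $p=3$ and $\epsilon=0.08$, is covered.

**Theorem 2.** *For each $\nu\in(0,1)$ there are $c,C>0$ such that, for small $\delta$ and $1\le n\le\exp(c\delta^{-2})$,*

$$
\mathbb EV_n^2\le C\min\Big\{n,\ \frac{\delta^{-\nu}+\ln n}{\delta}\Big\},\qquad \mathbb P\Big(\max_{k\le n}V_k\ge\delta^{-3/2}\Big)\le e^{-c\delta^{-2}}.
$$

We use the following standard facts about smooth tables with $\kappa>0$ [9,10]. Let $\alpha$ be the angle between the velocity and the tangent. The billiard map is a smooth diffeomorphism of the closed cylinder of pairs $(s,\alpha)$. For a grazing flight, orient $s$ along the motion and let primes refer to the next collision. Then

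$$
\ell=\frac{2\alpha}\kappa+O(\alpha^2),\qquad \frac{y'}{\kappa'^{1/3}}=\frac{x}{\kappa^{1/3}}\,[1+O(\ell^2)], \tag{6}
$$

and consequently

$$
u'^2-u^2=-\frac{2\kappa_s}{3\kappa}\,x^2\ell+O(x^2\ell^2). \tag{7}
$$

For every $m$ there is also a smooth function $\mathcal I(s,\alpha)=\kappa^{-1/3}\alpha+O(\alpha^2)$ that changes by $O(\alpha^m)$ in one flight. This is the Lazutkin invariant of high order.

Since $\xi$ has density $1/(\pi\sqrt{1-\xi^2})$, a collision with $g>0$ has two further properties:

$$
\mathbb P(x<t)\le C\sqrt{t/g};\qquad \text{if }\gamma y\le g,\text{ then }x\text{ has density}\ge\frac1{\pi g}\text{ on }(0,g). \tag{8}
$$

## III. Inelastic collapse and the long-time diffusion coefficient

In parts A and B, constants depend only on $p$ and $\epsilon$. In parts C to E they may also depend on $\gamma$.

### A. The critical speed

Consider a grazing particle at a small arc distance $d$ before a node, and put $q=\ell/d$. The next collision still lies before the node exactly when $q<1$, and then $d'=(1-q)d$.

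Near the node,

$$
\kappa=\frac{1+2\epsilon^2p^2}{(1+\epsilon^2p^2)^{3/2}}+O(d),\qquad g=\frac{(1+\gamma)p}{1+\epsilon^2p^2}\,d+O(d^2).
$$

Divide Eq. (1) by $|u'|$ and apply Eq. (6). With $q_*=1-\sqrt\gamma\in[\delta/2,\delta]$ and $\lambda=q_*^2V_c/|u'|$, we obtain

$$
q'=\Big|\frac{\gamma q}{1-q}[1+O(\ell)]+\lambda\xi\,[1+O(d)]\Big|\;[1+O(\ell+\lambda d)]. \tag{9}
$$

The threshold comes from the identity

$$
\max_{0\le q<1}\Big(q-\frac{\gamma q}{1-q}\Big)=q_*^2, \tag{10}
$$

where the maximum is attained at $q=q_*$.

**Lemma 1.** *(a) There is a small $c_0>0$ with the following property. If $0<\zeta\le1$, $|u|\ge(1+\zeta)V_c$, $d\le c_0\zeta$ and $q\le q_*$, then the particle never passes the node, whatever the later phases.*

*(b) Almost every collapsing orbit converges to a node, with $V_n\to V_\infty\ge V_c$.*

*Proof.* (a) Before the node is passed, Eq. (7) shows that $|u|$ changes by a factor $1+O(\sum\ell^3)=1+O(c_0^3\zeta^3)$. Hence $|u|\ge(1+\zeta/2)V_c$ and $\lambda\le(1-\zeta/3)q_*^2$. For $q\le q_*$ the error in Eq. (9) is $O(\delta^2d)$. Therefore

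$$
q'\le q_*-q_*^2+\lambda+C\delta^2c_0\zeta\le q_*
$$

if $c_0$ is small. The claim follows by induction.

(b) On a collapsing orbit the flights become grazing, and $s_n$ eventually converges monotonically. By Eq. (7), $|u_n|$ has a positive limit, and $x_n\to0$. Where $g$ is bounded below, Eq. (8) gives $x_n\ge c$ with probability at least $1/2$. So the limit point is almost surely a node, and $q_n<1$ for all large $n$.

Suppose that $V_\infty<V_c$, so that $\lim\lambda>q_*^2$. Since $q'<1$, the errors in Eq. (9) tend to zero. By Eq. (10), every late collision with $\xi$ close enough to $1$ increases $q$ by a fixed amount. Arbitrarily long runs of such phases occur infinitely often, which contradicts $q_n<1$. ∎

We will use the following consequence of (a).

> **(T)** A particle that keeps $|u|\ge2V_c$ and $\ell\le c_0\delta/4$ passes at most one node.

Indeed, on entering the region $d\le c_0$ it has $d\ge c_0/2$, so that $q\le\delta/2\le q_*$.

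### B. The amplitude

**Lemma 2.** *Every orbit satisfies $V_n\le V_{\max}:=C\delta^{-2}$. Furthermore, $\mathbb E\sup_nV_n^2\le(1+C\delta^{1/3})V_c^2$.*

*Proof.* A collision that increases the speed has $\delta y<2$, and hence $x<2/\delta$. Maximizing $(\gamma y+g)^2-y^2$ over $y$ gives

$$
V_{n+1}^2-V_n^2\le2/\delta. \tag{11}
$$

Take $K$ large, and consider a maximal stretch of collisions with $V\ge K\delta^{-2}$. It begins with $x<2/\delta$. Along the stretch, $x\le4/\delta$ implies $\ell\le C\delta/K$ and $y'\le(1+\delta/2)x$, and therefore $x'\le4/\delta$. Thus (T) applies, and the particle travels a bounded distance. By Eq. (7), $u^2$ changes by $O(\delta^{-2})$. This proves the first claim. It also proves the second when $\delta$ is bounded away from zero.

For small $\delta$, put $\zeta=\delta^{1/3}$. Let $\tau$ be the first time at which $V\ge(1+2\zeta)V_c$, and condition on $\tau<\infty$. Then $x_\tau<2/\delta$ and $|u_\tau|=[1+2\zeta+O(\delta^2)]V_c$. Let $\tau'$ be the next time at which $|u|/V_c$ leaves $[1+\zeta,1+3\zeta]$.

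Between these two times, $w=x\kappa^{-1/3}$ satisfies

$$
w'=|\tilde\gamma w+\tilde g\xi|,\qquad \tilde\gamma=\gamma[1+O(\ell^2)],\qquad \tilde g=g'\kappa'^{-1/3},
$$

and $\ell$ is comparable to $\delta^2w$. By induction, $w\le C/\delta$ and $\tilde\gamma\le1-\delta/2$. Averaging over the next phase gives

$$
\mathbb E w'^4\le(1-\delta/2)w^4+Cw^2+C\tilde g\le w^4-\tfrac\delta4w^4+C\delta^{-1/2}w+C\,\mathbb Ew'.
$$

The last step uses $\mathbb Ew'\ge2\tilde g/\pi$.

Sum this inequality from $\tau$ to $\min(\tau',\tau+n)$, and let $N$ be the number of nodes passed in that time. Since $\sum w\le C\delta^{-2}(N+1)$, we find

$$
\delta\,\mathbb E\sum w^4\le C\delta^{-4}+C\delta^{-5/2}(\mathbb EN+1). \tag{12}
$$

Before each of these nodes, except possibly the first, the particle crosses the arc $c_0\zeta/2\le d\le c_0\zeta$ in steps of size $O(\delta)$. By Lemma 1(a), each of those steps has $\ell>q_*d\ge c\zeta\delta$. Each crossing therefore contributes at least $c\zeta^4\delta^{-4}$ to $\delta\sum w^4$. Because $\zeta^4\delta^{-4}=\delta^{-8/3}\gg\delta^{-5/2}$, Eq. (12) gives $\mathbb EN\le C\zeta^{-4}$. We may now let $n\to\infty$.

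By Eq. (7), $u^2$ changes by at most $C\delta^{-2}(N+1)$. Hence $\tau'<\infty$ requires $N+1\ge c\zeta\delta^{-2}$. By Markov's inequality this has probability at most $C\zeta^{-5}\delta^2=C\delta^{1/3}$. On that event we use $V\le V_{\max}$. In all other cases $\sup V_n\le(1+4\zeta)V_c$. ∎

### C. Grazing orbits can reach the critical speed

By Eq. (7), a grazing particle gains tangential speed where the curvature decreases. Suitable phases turn this into a net gain on every lap.

**Lemma 3.** *For each $v>0$ there are $\rho,c>0$ such that, from every outgoing state with $|u|\ge v$, $x\le\rho$ and $V\le V_{\max}$, the probability of collapse is at least $c$.*

*Proof.* Choose a closed arc $I$ that contains no node and on which $\kappa_s<0$. Take $\rho\ll\rho_1$, with $\rho_1$ small enough for two conditions to hold. First, $g\ge2\rho_1$ near $I$. Second, flights with $|u|\ge v/2$ and $x\le2\rho_1$ satisfy $y'\le(1+\delta/2)x$, $\ell\le c_0\delta/4$ and $\ell\ll|I|$.

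Impose the following requirements on the phases.

- On $I$, require $x\in[\rho_1,2\rho_1]$.
- At the first collision after $I$, require $x\in[\rho/2,\rho]$.
- At other collisions with $g>\delta\rho/2$, require $\xi\in[\delta\rho/8,\delta\rho/4]$.
- Where $g\le\delta\rho/2$, require nothing.

Outside $I$ these rules keep $x\le\rho$, since $(1-\delta/2)\rho+\delta\rho/2=\rho$. Each requirement has conditional probability bounded below, by Eq. (8) in the first two cases. Each also forces a step of length bounded below, so a lap involves boundedly many requirements.

By Eq. (7), a complete lap increases $u^2$ by at least $c\rho_1^2-C\rho^2>0$. Within a lap, $u^2$ falls by at most $C\rho^2$, so $|u|$ stays above $v/2$. After boundedly many laps, (T) stops the particle. Thus a bounded number of requirements guarantees that some lap is never completed, which is a collapse. ∎

### D. The diameters are repelling

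A *diameter* is a chord perpendicular to the wall at both ends. A particle on a diameter stays there for all phases, so we must show that diameters do not attract other orbits.

**Lemma 4.** *There are finitely many diameters, and none ends at a node. If $\epsilon\ne\epsilon_*$, the length $L$ of each diameter and the radii of curvature $\varrho,\varrho'$ at its ends satisfy $L\notin\{\varrho,\varrho',\varrho+\varrho'\}$.*

*Proof.* At the points where $R=1\pm\epsilon$, the radii of curvature are

$$
\varrho_\pm=\frac{(1\pm\epsilon)^2}{1\pm\epsilon\pm\epsilon p^2},\qquad \varrho_+<1+\epsilon,\qquad \varrho_->1-\epsilon .
$$

For even $p$, central symmetry forces each diameter through the origin, so that $R_\theta=0$ at its ends. Then $L=2(1\pm\epsilon)$. The only possible coincidence is $L=\varrho_-$, which means $\epsilon=\epsilon_*$.

For odd $p$, the symmetry axes are diameters with $L=2$. The Cauchy–Schwarz inequality gives $\varrho_++\varrho_->2$. Again the only coincidence is $L=\varrho_-$, at $\epsilon=\epsilon_*$.

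It remains to find the other diameters for odd $p$, in which case $\epsilon<1/10$. Let $h(\phi)$ be the support function of the table. Diameters are the solutions of $h_\phi(\phi)+h_\phi(\phi+\pi)=0$. By symmetry this reduces to $h_\phi(\phi)=h_\phi(\pi/p-\phi)$ with $0<\phi<\pi/p$. In this range, with $S=\sin p\theta$,

$$
\phi=\theta+\psi,\qquad\tan\psi=\epsilon pS/R,\qquad h_\phi^{-2}=R^{-2}+(\epsilon pS)^{-2}.
$$

Let $\theta_1,\theta_2$ correspond to $\phi$ and $\pi/p-\phi$, and write $c_i=\cos p\theta_i$. Suppose $\theta_1\ne\theta_2$. Equating the two values of $h_\phi^{-2}$ and dividing by $c_1-c_2$ gives

$$
c_1+c_2=\epsilon^3p^2S_1^2S_2^2\,\frac{R_1+R_2}{R_1^2R_2^2}\le3\epsilon^3p^2S_1S_2 .
$$

On the other hand, $p(\theta_1+\theta_2)=\pi-p(\psi_1+\psi_2)$ and $\psi_i\ge\epsilon pS_i/2$. Hence

$$
c_1+c_2=(S_1+S_2)\tan\frac{p(\psi_1+\psi_2)}2\ge\epsilon p^2S_1S_2 ,
$$

which is a contradiction.

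So $\phi=\pi/(2p)$. At that point $\cos p\theta=\sin p\psi\ge|R_\theta|/W>0$, so it is not a node. Using $R\ge1$, $W\le2$ and $|R_\theta|\le\epsilon p<1$, we get

$$
\kappa h-1=\frac{\epsilon p^2R^3\cos p\theta-R_\theta^4}{W^4}>0 .
$$

Thus $\varrho=\varrho'<h=L/2$. ∎

Let $z_n$ be the distance from $(s_n,u_n)$ to the finite set of points $(s,0)$ at which $s$ is an end of a diameter. Almost surely $z_n>0$ for all $n$.

**Lemma 5.** *Let $\epsilon\ne\epsilon_*$ and let $\rho>0$ be small. Almost surely, if $\liminf z_n=0$, then $z_n$ also has a limit point in $(0,\rho]$.*

*Proof.* We first treat the linearized motion. Along a diameter, the normal speed follows the chain $x'=|\gamma x+g\xi|$, where $g$ alternates between two positive values. A flight multiplies the transverse displacement $(\Delta s,u)$ by the matrix [10]

$$
A(x)=\begin{pmatrix}\kappa L-1&-L/x\\ x(\kappa+\kappa'-\kappa\kappa'L)&\kappa'L-1\end{pmatrix}.
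$$

It has determinant one, and all its entries are nonzero by Lemma 4. By Eq. (8), $\ln\|A\|$ has uniformly exponential tails.

We split the chain into independent blocks by the usual regeneration method [11]. Whenever $\gamma x\le g$ at one chosen end, Eq. (8) lets us draw the new $x$ uniformly on $(0,g)$ with probability $1/\pi$. The waiting times have exponential tails, because a bounded run of small $|\xi|$ brings $\gamma x$ below $g$. The matrix products over successive blocks are independent and identically distributed, and their logarithmic norms are integrable.

Furstenberg's theorem [12] applies to such matrices if the closed group they generate is noncompact and preserves no finite union of lines. It states that the Lyapunov exponent is then positive. Moreover, $n^{-1}\ln|M_n\cdots M_1e|$ converges to it in mean, uniformly over unit vectors $e$.

Blocks of length two show that our group contains $A(\tilde x)^{-1}A(x)$ for all small $x,\tilde x$, so it is noncompact. If it preserved a finite union of lines, continuity would give a vector $e$ for which the line through $A(x)e$ does not depend on $x$. This is impossible, because all four entries are nonzero.

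The number of blocks in $N$ collisions is a constant times $N$, up to $o(N)$. It follows that there are $N$ and $M$ such that the logarithmic growth over $N$ collisions, truncated above at $M$, has mean at least $2$. This holds for every initial direction and every initial speed up to $V_{\max}$.

We now return to the full mapping. The billiard map and its inverse are Lipschitz, so

$$
|\ln z_{n+1}-\ln z_n|\le\ln(C/V_n). \tag{13}
$$

By Eq. (8), the right side has an exponential tail while $z_n\le\rho$.

Take $\rho'\ll\rho$. For $z_n\le\rho'$, put $\Delta=\min\{M,\ln(z_{n+N}/z_n)\}$, except that $\Delta=M$ if $z$ exceeds $\rho'$ within these $N$ steps. As $\rho'\to0$, the ratio $z_{n+N}/z_n$ approaches its linearization in probability, uniformly in the starting state. Equation (13) makes $\Delta$ uniformly integrable. Hence $\mathbb E\Delta\ge1$ for small $\rho'$.

By optional stopping, the mean time needed to exceed $\rho'$ from $z\ge e^{-k-1}\rho'$ is at most $C(k+1)$. This also bounds the mean number of visits to $[e^{-k-1}\rho',e^{-k}\rho']$ before that happens. By Eqs. (8) and (13), each visit is followed by a jump beyond $\rho$ with probability at most $C(e^{-k}\rho'/\rho)^{1/2}$. The resulting sum over $k$ is less than $1/2$ for small $\rho'$.

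Thus every excursion below $\rho'$ ends, and it ends in $(\rho',\rho]$ with conditional probability at least $1/2$. The lemma follows. ∎

### E. Proof of Theorem 1

We first identify the exceptional values of $\gamma$. Let $\mathcal C$ be the set of chords each of whose ends is either a node or a point of perpendicular incidence. This set is finite, by Lemma 4 and the analyticity of the boundary.

No chord in $\mathcal C$ is perpendicular to the wall at a node. Such a chord cannot be a diameter, by Lemma 4. Nor can it join two nodes. The nodes are equally spaced on the unit circle, so a chord joining two of them makes an angle with the radius that is a multiple of $\pi/(2p)$. The normal makes the angle $\arctan(\epsilon p)\in(0,\pi/(2p))$.

Setting $\xi=0$ defines the *unforced map* of $(s,\alpha)$, with reflection law $\tan\alpha_{\rm out}=\gamma\tan\alpha_{\rm in}$. It is a homeomorphism of the closed cylinder. We exclude the finitely many $\gamma$ for which it reflects one chord of $\mathcal C$ into another at a node. Two facts then hold.

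> **(P)** An unforced orbit whose collisions are all perpendicular or at nodes is either a diameter or a grazing fixed point at a node.
>
> **(O)** Any orbit with $\sin\alpha_n\to0$ and $g(s_n)\to0$ collapses.

Fact (P) follows from the choice of $\gamma$. Fact (O) holds because such an orbit eventually moves in one direction, in small steps, without leaving the neighborhood of one node.

We now work on the event that the orbit does not collapse. Let $\Omega$ be the set of limit points of the incoming states $(s_n,u_n,y_n)$. It is nonempty and compact by Lemma 2. Almost surely it has two properties.

1. If a state lies in $\Omega$, so does its successor under any $\xi\in[-1,1]$ that gives a nonzero outgoing speed. This follows from the conditional Borel–Cantelli lemma, applied to a countable family of neighborhoods and phase intervals.
2. No state of $\Omega$ has both $u\ne0$ and $\gamma y\le g$. Otherwise a suitable $\xi$ would give $x=0$, and the states of Lemma 3 would be visited infinitely often. Lévy's zero–one law would then force a collapse.

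Take a state of $\Omega$ with positive speed and follow its unforced orbit, which stays in $\Omega$. Each collision lowers $V^2$ by $(1-\gamma^2)y^2$, so $y_k\to0$. By property 2, each collision is perpendicular or has $g<\gamma y_k$. By (P), the orbit can accumulate only on diameters or on grazing points at nodes.

If it accumulated only on grazing points, it would collapse by (O). Its limit would have $y=0$ and $u\ne0$, contrary to property 2. So it accumulates on a diameter. Two consecutive late collisions then have $g>\gamma y_k$, and both must be perpendicular. Since the unforced map is invertible, the original state lies on a diameter.

A state of $\Omega$ with zero speed, if it is not at a node, is kicked along the normal. By the previous paragraph it is at an end of a diameter. Hence $z_n$ has no limit point in $(0,\rho]$ for small $\rho$, and Lemma 5 gives $\liminf z_n>0$. Only states of zero speed at nodes remain in $\Omega$. That is,

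$$
V_n\to0,\qquad g(s_n)\to0. \tag{14}
$$

To rule this out, fix $a>0$ and consider a late collision with $g(s_n)\ge aV_{n-1}$. The law of the outgoing direction depends continuously on $(u_n,y_n)/g(s_n)$, which lies in a compact set. That law is either atomless or concentrated on the normal. It therefore gives no weight to the finitely many directions, tangents included, that lead from a node to a node. By compactness, the next collision is at least a fixed distance from the nodes with probability at least $1/2$.

Thus Eq. (14) almost surely implies $g(s_n)/V_{n-1}\to0$. The limit points of $(s_n,\alpha_n)$ then have unforced orbits that stay on the nodes. By (P) they are grazing, and by (O) the orbit collapses. This is a contradiction.

Almost every orbit therefore collapses, and Lemma 1(b) gives $V_\infty\ge V_c$. Lemma 2 gives the upper bound and, by dominated convergence, $\mathbb EV_n^2\to\mathbb EV_\infty^2$. Equation (2) completes the proof. ∎

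## IV. Lyapunov function and the metastable regime

The phase sequences of Lemma 3 accelerate grazing orbits. We now show that typical phases slow them down in the range $\delta^{-1/2}\ll V\ll\delta^{-3/2}$. The method combines a perturbed test function [13] with an exponential drift bound [14].

### A. A geometric inequality

Put $k=\kappa^{2/3}$ and $\langle f\rangle=\oint fk\,ds\big/\oint k\,ds$. This is the average over the collisions of a grazing orbit.

**Lemma 6.** $\ \langle b^2\rangle/\langle b^2/k\rangle<\langle k\rangle$.

*Proof.* Let $P$ be the perimeter. By Jensen's inequality, the left side is at most $(\oint b^2\kappa\,ds/\oint b^2ds)^{2/3}$, and the right side is at least $(2\pi/P)^{2/3}$.

Write $\mu=\epsilon^2p^2$ and $a=R_\theta/R$, so that $|a|\le1/2$. Let $Q(a)=\int_0^a(1+t^2)^{-2}dt$. We have $\kappa\,ds=d\theta-d\arctan a$ and $b^2=\cos^2p\theta/(1+a^2)$. Integration by parts gives

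$$
\oint b^2\kappa\,ds=\oint b^2d\theta+2p\oint\cos p\theta\,|\sin p\theta|\,Q(|a|)\,d\theta .
$$

Pair the points that have opposite values of $\cos p\theta$. At the point with negative cosine, $|a|$ is larger by at least $2\epsilon^2p|\sin p\theta\cos p\theta|$. Since $dQ/da\ge16/25$, the last term is at most $-8\pi\mu/25$. As $\oint b^2d\theta\le\pi$,

$$
\oint b^2\kappa\,ds\le\Big(1-\frac{8\mu}{25}\Big)\oint b^2d\theta .
$$

The same pairing gives $\oint b^2ds\ge\oint b^2R\,d\theta\ge\oint b^2d\theta$. Finally, $R\ge4/5$ implies

$$
P\le\oint\Big(R+\frac{R_\theta^2}{2R}\Big)d\theta\le2\pi\Big(1+\frac{5\mu}{16}\Big).
$$

The lemma follows because $5/16<8/25$. ∎

### B. Construction of the Lyapunov function

**Lemma 7.** *There are smooth functions $H(j)$ and $G(s,j)$, defined for $j\ge0$, such that*

$$
\Gamma:=b^2\Big(2-\frac{H_{jj}}k\Big)-2kj^2+jH_j+\frac{2j}k\,G_s\le-c\,(b^2+j). \tag{15}
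$$

*For small $j$, $H$ is a multiple of $j^2$ and $G$ does not depend on $j$. For large $j$, $H$ is constant and $G=0$.*

*Proof.* Choose $A_0$ strictly between the two sides of Lemma 6, and put $B=2\max k$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For small $j_1$ and large $j_2$, set $H(0)=0$ and

$$
H_j=\chi(j/j_2)\Big[2A_0j+B\int_0^j\chi(t/j_1)\,dt\Big].
$$

Let $\Gamma_0$ be $\Gamma$ without its last term. For $j\le2j_2$ we have $H_{jj}\ge2A_0$, so

$$
\langle\Gamma_0\rangle\le2\big(\langle b^2\rangle-A_0\langle b^2/k\rangle\big)-2\big(\langle k\rangle-A_0\big)j^2+3Bj_1j .
$$

For $j\ge2j_2$ the same bound holds with the first term replaced by a constant independent of $j_1$ and $j_2$. Hence $\langle\Gamma_0\rangle\le-c(1+j^2)$ for all $j$. We also have the pointwise bounds

$$
\Gamma_0\le-cb^2+C_1j_1j\quad(j\le2j_1),\qquad \Gamma_0\le-c(1+j^2)\quad(j\ge3j_2),
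$$

where $c$ and $C_1$ do not depend on $j_1$.

Let $\omega$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[2j_1,3j_2]$ and supported in $[j_1,4j_2]$. Define $G$ by $G(0,j)=0$ and

$$
\frac{2j}kG_s=\omega(j)\big(\langle\Gamma_0\rangle-\Gamma_0\big)-(C_1+1)\,j_1j\,\chi(j/j_2)\Big(1-\frac{b^2}{\langle b^2\rangle}\Big).
$$

The right side has zero average, so $G$ is periodic in $s$. For $j\le2j_1$ we obtain $\Gamma\le-(c-Cj_1^2)b^2-j_1j$. For $j\ge2j_1$ we obtain $\Gamma\le-c(1+j^2)+Cj_1j$. A small enough $j_1$ gives Eq. (15). ∎

### C. Proof of Theorem 2

Consider outgoing states with $\delta V^2\ge\delta^{-\nu}/2$. Introduce the variables

$$
X=\sqrt\delta\,x,\qquad Y=\sqrt\delta\,y',\qquad j=\sqrt\delta\,V\,\mathcal I(s,\alpha),\qquad\vartheta=\delta^{3/2}|u| ,
$$

and define

$$
\Phi=\delta V^2-H(j)+\vartheta\,G(s,j).
$$

If $X$ is bounded, then $\alpha=O(\delta^{\nu/2})$, so $j=\kappa^{-1/3}X[1+o(1)]$ is well defined. For large $X$ the formula reduces to $\Phi=\delta V^2-H(\infty)$, and we use this expression at all larger angles. We choose the order $m$ of $\mathcal I$ so that $(m-1)\nu/2\ge2$.

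Let $\Delta\Phi$ be the change of $\Phi$ over one flight and the following collision. We claim that there are small constants $\sigma,c_1>0$ such that, for small $\delta$,

$$
\mathbb E\,e^{\sigma\Delta\Phi}\le1\qquad\text{whenever}\quad\delta^{-\nu}\le\delta V^2\le c_1\delta^{-2}. \tag{16}
$$

In this range $\vartheta\le\sqrt{c_1}$.

*Large $X$.* Suppose $X$ exceeds a large constant. Since $Y\ge cX$, the function $\Phi$ equals $\delta V^2-H(\infty)$ both before and after the step. Therefore

$$
\Delta\Phi\le\delta(4-Y^2)+2\gamma\sqrt\delta\,Yg\,\xi .
$$

The bound $\mathbb Ee^{t\xi}\le e^{t^2/2}$ now gives Eq. (16) for $\sigma\le1/16$.

*Bounded $X$.* During the flight, $V$ is constant, $j$ changes by $O(\delta^2j)$, and $\vartheta$ changes by $O(\vartheta\ell^3)$. Equation (6) gives $\vartheta\ell=(2\delta j/k)[1+o(1)]$. The flight thus contributes $\delta(2j/k)G_s+o(\delta j)$, where we evaluate all terms at the point of arrival.

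The collision replaces $Y$ by $|Y-\delta Y+\sqrt\delta\,g\xi|$, at fixed $s$ and $u$. Let $f$ be $\Phi$ viewed as an even function of this variable. The behavior of $H$ and $G$ near $j=0$ ensures that $f''$ is bounded and Lipschitz, uniformly in $\delta$. Since $\mathbb E\xi=0$ and $\mathbb E\xi^2=1/2$, Taylor's formula gives the mean contribution

$$
\delta\big[-Yf'(Y)+b^2f''(Y)\big]+O\big(\delta^{3/2}(b^2+j)\big).
$$

Adding the two contributions and using Eq. (15), we find for small $c_1$ that

$$
\mathbb E\Delta\Phi=\delta\,\Gamma+\delta\,[o(1)+O(\vartheta)]\,(b^2+j)\le-c\,\delta\,(b^2+j).
$$

Also $|\Delta\Phi|\le C(\sqrt\delta\,b+\delta j)$, so that $\mathbb E(\Delta\Phi)^2\le C\delta(b^2+j)$. The inequality $e^t\le1+t+t^2$ for $|t|\le1$ gives Eq. (16) for small $\sigma$.

We can now conclude. By Eq. (11), $\delta V^2$ increases by at most $2$ in one collision. Each excursion above $\delta^{-\nu}$ therefore starts within $2$ of that level. Along the excursion, $e^{\sigma\Phi}$ is a supermartingale and $|\Phi-\delta V^2|\le C$. Optional stopping and a union bound over the starting time give

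$$
\mathbb P\Big(\max_{i\le n}\delta V_i^2\ge\delta^{-\nu}+t\Big)\le Cn\,e^{-\sigma t},\qquad 0\le t\le c_1\delta^{-2}-\delta^{-\nu}.
$$

Taking the largest $t$ proves the probability bound of Theorem 2. Integrating in $t$, and using $V\le V_{\max}$ on the remaining event, gives $\delta\,\mathbb EV_n^2\le C(\delta^{-\nu}+\ln n)$. Finally, Eq. (1) shows that $\mathbb EV_n^2$ grows by at most $2$ per collision, which gives $\mathbb EV_n^2\le Cn$. ∎

## V. Summary and conclusions

We obtained the long-time diffusion coefficient of the dissipative oval billiard with no assumption on the distribution of angles. For weak dissipation, the results compare with Ref. [4] as follows.

| Quantity as $n\to\infty$ | Ref. [4] | This work |
|---|---|---|
| Decay exponent $\beta$ | $-1$ | $-1$, proved |
| $nD(n)/(\eta\epsilon)^2$ | $\propto(1-\gamma)^{-1}$ | $\propto(1-\gamma)^{-4}$, Eq. (5) |
| $V_{rms}/(\eta\epsilon)$ | $\propto(1-\gamma)^{-1/2}$ | $\propto(1-\gamma)^{-2}$, Eq. (4) |
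| Onset of the final regime | $n\sim(1-\gamma)^{-1}$ | $n\ge\exp[c(1-\gamma)^{-2}]$ |

Equation (3) requires $(1-\gamma)\,nD(n)$ to stay bounded. Its actual limit as $n\to\infty$ grows as $(1-\gamma)^{-3}$, so that scaling form cannot hold for all $n$. It does hold as an upper bound for exponentially many collisions, up to the factor $\delta^{-\nu}+\ln n$. This explains why simulations at weak dissipation do not detect the final regime.

Theorem 2 is one-sided: we have not proved a matching lower bound for the intermediate plateau, nor an upper bound for the time of the second crossover. The excluded values of $\epsilon$ and $\gamma$ enter only in the proof that almost every orbit collapses. All results concern convex tables and the static-wall mapping (1). A wall of finite displacement, or one whose phases are weighted by the collision rate as in Ref. [15], requires a separate analysis.
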